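# A short proof of the limiting absorption principle for the discrete Wigner–von Neumann operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mandich's limiting absorption principle for the Laplacian on $\mathbb Z^d$ perturbed by a Wigner–von Neumann potential and a long-range potential. Up to terms with a factor $H-\lambda$, the commutator of $H$ with the generator of dilations is a regular operator, and the terms with that factor need no regularity. One application of Gronwall's inequality then gives the resolvent bound. The same proof allows sharper weights, slower decay and a larger set of energies.

## 1. Introduction

### Setting

On $\ell^2(\mathbb Z^d)$ let $(S_ju)(n)=u(n-e_j)$ and $(N_ju)(n)=n_ju(n)$. Write $\langle x\rangle=(1+|x|^2)^{1/2}$. The Laplacian $\Delta=\sum_j(2-S_j-S_j^*)$ is the Fourier multiplier with symbol $h(\xi)=\sum_j(2-2\cos\xi_j)$. The generator of dilations is the self-adjoint closure, from finitely supported sequences, of
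$$A=i\sum_j(L_j-L_j^*),\qquad L_j=(N_j-\tfrac12)S_j=S_j(N_j+\tfrac12).$$
Clearly $\|Au\|\le C\|\langle N\rangle u\|$.

Let $H=\Delta+W+V$, where $W$ is one of the potentials
$$\text{(a)}\quad W(n)=\frac{q\sin k(n_1+\dots+n_d)}{|n|},\qquad\qquad \text{(b)}\quad W(n)=\prod_{j}\frac{q_j\sin k_jn_j}{n_j}.$$
The parameters are real, $k,k_j\notin\pi\mathbb Z$, and a quotient $0/0$ may be given any real value. In both cases $W(n)=O(\langle n\rangle^{-1})$. The potential $V$ is real and satisfies
$$|V(n)|+\sum_j|n_j|\,|V(n)-V(n-e_j)|\le C\,\omega(\langle n\rangle).\tag{1}$$
Here $\omega:[1,\infty)\to(0,\infty)$ is nonincreasing, $r\omega(r)$ is nondecreasing, and $\int_1^\infty\omega(r)\,dr/r<\infty$. Mandich's hypothesis is the case $\omega(r)=r^{-\rho}$, where one may assume $0<\rho\le1$.

Let $\mathcal E$ be the set of $E\in(0,4d)\setminus4\mathbb Z$ such that

- $E\ne2\pm2\cos(k/2)$, if $d=1$ (with $k=k_1$ in case (b));
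- $\min(E,4d-E)<2d\,(1-|\cos(k/2)|)$, if $d\ge2$ in case (a);
- $\min(E,4d-E)<\min_j\,(2-2|\cos(k_j/2)|)$, if $d\geq 2$ in case (b).

Let $P$ be the projection onto the pure point subspace of $H$, and $P^\perp=1-P$. We use the Agmon–Hörmander norm
$$\|f\|_*=\sum_{l\ge0}2^{l/2}\,\big\|\mathbf 1_{[2^l,2^{l+1})}(\langle A\rangle)f\big\|.$$
It satisfies $\|f\|\le\|f\|_*\le C_s\|\langle A\rangle^sf\|$ for every $s>1/2$.

**Theorem.** *Every $E\in\mathcal E$ lies in an open interval $I$ with the following properties.*

1. *$H$ has finitely many eigenvalues in $I$, counted with multiplicity.*
2. *If $\ker(H-E)\subset D(A)$, then $|\langle f,(H-z)^{-1}P^\perp g\rangle|\le C\|f\|_*\|g\|_*$ for $\operatorname{Re}z\in I$, $\operatorname{Im}z\neq0$. In particular, for every $s>1/2$,*
$$\sup_{\operatorname{Re}z\in I,\ \operatorname{Im}z\ne0}\big\|\langle A\rangle^{-s}(H-z)^{-1}P^\perp\langle A\rangle^{-s}\big\|<\infty.\tag{2}$$
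3. *Under the same hypothesis, $H$ has no singular continuous spectrum in $I$, and for every $s>1/2$,*
$$\int_{\mathbb R}\|\langle N\rangle^{-s}e^{-itH}P^\perp\mathbf 1_I(H)u\|^2\,dt\le C\|u\|^2 .$$

The proof occupies Sections 2–4. Section 5, which it does not use, shows that the hypothesis $\ker(H-E)\subset D(A)$ always holds.

### Previous results

The Theorem, with (2) as the resolvent bound, is due to Mandich [M1, Theorem 1.1] for $\omega(r)=r^{-\rho}$. For $d=1$ his energies are ours. For $d\ge2$ he requires $\min(E,4d-E)$ to be less than $4(1-|\cos(k/2)|)$ in case (a), and less than $\min_j\min(2-2|\cos(k_j/2)|,\,2+2\cos k_j)$ in case (b).

Our statement therefore contains his, once two slips in the arXiv text are corrected as they are in [GM].

- The endpoints $E=0,4d$ must be excluded. The assertion is false there, as we show in Section 5.
- The local decay estimate must have the weight $\langle N\rangle^{-s}$ instead of $\langle N\rangle^{s}$, and its energy cutoff is to be supported in $I$.

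Mandich later removed the hypothesis on $\ker(H-E)$ [M2]. The strongest earlier result we know is that of Golénia and Mandich [GM]. In case (a), at the same energies, they obtain weights such as $\langle A\rangle^{-1/2}\ln^{-p}(1+\langle A\rangle)$ with $p>1/2$. They allow decay rates such as $\omega(r)\sim\ln^{-\sigma}r$ with $\sigma>2$, and iterated versions of these.

Both [M1] and [GM] use the weighted Mourre theory of Golénia and Jecko [GJ], which builds on Gérard [Gé]. They expand a commutator $[H,i\varphi(A/R)]$ by almost analytic extensions, commute three nested cutoffs in $H$ and the projection $P^\perp$ through the integrals, and estimate the remainders. They then invoke the abstract theorem of [GJ]. In [M1] the admissible energies come from a separate long case analysis. This route was taken because $H\notin C^{1,\mathrm u}(A)$ [M1], so the classical theorems of [ABG] do not apply.

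### What is new

The main contribution is the proof. Although the classical theorems do not apply, Mourre's differential inequality [Mo] does, with the same $A$, once the commutator is taken *modulo left and right multiples of $H-\lambda$*. The same device makes the commutator positive on the whole space and disposes of the eigenprojection.

No almost analytic extension, commutator expansion or abstract limiting absorption theorem is used, and no smooth cutoff of $H$ appears. The case analysis for the energies becomes a few lines.

The proof also gives three improvements: the norm $\|\cdot\|_*$, the Dini condition on $\omega$, and the larger set $\mathcal E$. The Dini condition allows $\sigma>1$ in the example above, which removes the extra logarithm discussed in [GM].

Several ingredients are classical. Smoothing along $e^{itA}$ is standard in Mourre theory [ABG, Sa]. That energy localization kills the oscillation goes back to Froese and Herbst [FH] and is used in [GJ, M1]. Adding an eigenprojection to $H$ is a device of Agmon, Herbst and Skibsted [AHS].

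### Conventions

Inner products are linear on the right, and $\operatorname{Re}X=(X+X^*)/2$. For bounded $X$ put $X(t)=e^{-itA}Xe^{itA}$. We write $X\in C^1(A)$ if $X(t)$ is strongly $C^1$, and denote its derivative at $0$ by $\delta X$.

We use the following elementary facts [ABG, §§5.1, 6.2]. One has $X\in C^1(A)$ if and only if the form $i[X,A]$ is bounded on a core of $A$, and then $\delta X=i[X,A]$. The class $C^1(A)$ is a $*$-algebra whose elements preserve $D(A)$, and $\delta$ is a derivation on it. It is closed under inversion, with $\delta(X^{-1})=-X^{-1}(\delta X)X^{-1}$.

Call $X$ *regular* if
$$\|X\|_\omega:=\|X\|+\sup_{0<t\le1}\frac{\|X(t)-X\|}{\omega(1/t)}<\infty .$$
This norm is submultiplicative. Since $t\le C\omega(1/t)$, every $X\in C^1(A)$ is regular, with $\|X\|_\omega\le\|X\|+C\|\delta X\|$.

## 2. The differential inequality

**Lemma 1.** *Let $H\in C^1(A)$ be any bounded self-adjoint operator, and let $\lambda\in\mathbb R$. Suppose that*
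$$\delta H=M+(H-\lambda)B_1+B_2(H-\lambda),$$
*where $B_1,B_2$ are bounded, $M$ is regular and $\operatorname{Re}M\ge c>0$. Then*
$$|\langle f,(H-\lambda-iy)^{-1}g\rangle|\le C\|f\|_*\|g\|_*\qquad(y\ne0),$$
*where $C$ depends only on $\omega$, $c$ and upper bounds for $\|M\|_\omega$, $\|B_1\|$, $\|B_2\|$.*

*Proof.* By taking adjoints and polarizing, we may assume $y>0$ and $g=f\neq0$. For $0<t\le1$ set
$$T_t=H-\lambda-iy-i\int_0^tM(t')\,dt'.$$
The imaginary part of $T_t$ is at most $-(y+ct)$. Hence $T_t$ is invertible and $\|T_t^{-1}\|\le(y+ct)^{-1}$. Also $T_t\in C^1(A)$, with $\delta T_t=\delta H-i(M(t)-M)$. By the hypothesis,
$$M(t)=\delta T_t+(1+i)(M(t)-M)-(H-\lambda)B_1-B_2(H-\lambda).\tag{3}$$

Put
$$f_t=e^{-t\langle A\rangle}f,\qquad u=T_t^{-1}f_t,\qquad v=(T_t^*)^{-1}f_t,\qquad F(t)=\langle f_t,T_t^{-1}f_t\rangle .$$
Taking imaginary parts in $F=\langle T_tu,u\rangle=\langle v,T_t^*v\rangle$ gives
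$$\|u\|,\ \|v\|\le\big(|F|/ct\big)^{1/2}.\tag{4}$$
In particular $F\neq0$. Differentiation gives
$$\dot F=\langle\dot f_t,u\rangle+\langle v,\dot f_t\rangle+i\langle v,M(t)u\rangle .$$

Insert (3) in the last term. Since $u,v\in D(A)$,
$$\langle v,(\delta T_t)u\rangle=i\langle Af_t,u\rangle-i\langle v,Af_t\rangle .$$
For the terms with $B_1$ and $B_2$, use
$$\|(H-\lambda)u\|\le\|f_t\|+(y+t\|M\|)\|u\|\le C\|f_t\|$$
and the same bound for $v$. Each of $\|f_t\|$, $\|\dot f_t\|$, $\|Af_t\|$ is at most $\|\langle A\rangle f_t\|$. Therefore
$$|\dot F|\le C\|\langle A\rangle f_t\|\,(\|u\|+\|v\|)+C\omega(1/t)\,\|u\|\,\|v\| .$$
By (4), the function $\phi=|F|^{1/2}$ satisfies the linear inequality
$$|\dot\phi|\le Ct^{-1/2}\|\langle A\rangle f_t\|+C\,\frac{\omega(1/t)}{t}\,\phi .$$

The coefficient $\omega(1/t)/t$ is integrable on $(0,1)$. Split $f$ into its dyadic pieces and use $\int_0^\infty t^{-1/2}2^{l+1}e^{-2^lt}\,dt=2\sqrt\pi\,2^{l/2}$. This gives
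$$\int_0^1t^{-1/2}\|\langle A\rangle f_t\|\,dt\le2\sqrt\pi\,\|f\|_* .$$
Since $\phi(1)\le c^{-1/2}\|f\|$, Gronwall's inequality yields $\phi\le C\|f\|_*$ on $(0,1]$. Finally, $F(t)\to\langle f,(H-\lambda-iy)^{-1}f\rangle$ as $t\to0$. ∎

## 3. The commutator modulo $H-\lambda$

From now on $H=\Delta+U$ with $U=W+V$, and $E\in\mathcal E$ is fixed.

### Decaying operators

Let $\mathcal A$ be the $*$-algebra of operators whose matrices satisfy $|X(n,n')|\le C_p\langle n-n'\rangle^{-p}$ for every $p$. Its elements are bounded. It contains all bounded potentials and all Fourier multipliers with smooth symbols.

Let $\Omega=\omega(\langle N\rangle)$. The monotonicity assumptions on $\omega$ give $\omega(\langle n\rangle)\le(1+|n-n'|)\,\omega(\langle n'\rangle)$. Hence
$$\mathcal K:=\Omega\mathcal A=\mathcal A\Omega$$
is a two-sided $*$-ideal of $\mathcal A$. It contains $V$ and $W$.

*Every $K\in\mathcal K$ is compact and regular.* Compactness holds because $\omega(r)\to0$. For regularity, split $\Omega$ at $\langle n\rangle=1/t$:
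$$\|(e^{\pm itA}-1)\Omega\|\le t\,\|A\Omega\mathbf 1_{\langle N\rangle\le1/t}\|+2\|\Omega\mathbf 1_{\langle N\rangle>1/t}\|\le C\omega(1/t).$$
Writing $K=\Omega X_1=X_2\Omega$, we obtain
$$\|K(t)-K\|=\|[K,e^{itA}-1]\|\le C(\|X_1\|+\|X_2\|)\,\omega(1/t).$$

### The oscillation

For a function $\chi$ on $\mathbb R$, we also write $\chi$ for the Fourier multiplier $\chi(\Delta)$.

**Lemma 2.** *If $\chi\in C_c^\infty(\mathbb R)$ is supported close enough to $E$, then $\chi N_jW\chi\in\mathcal K$ for all $j$.*

*Proof. Case (a), or $d=1$.* Let $\kappa=(k,\dots,k)$ and $\zeta=\sum_je^{i(\xi_j+k/2)}$. Then
$$h(\xi)=2d-2\operatorname{Re}(e^{-ik/2}\zeta),\qquad h(\xi+\kappa)=2d-2\operatorname{Re}(e^{ik/2}\zeta).$$
If both equal $E$, then $\zeta$ is real and $|E-2d|=2|\zeta|\,|\cos(k/2)|$. As $|\zeta|\le d$, with equality when $d=1$, this contradicts $E\in\mathcal E$.

By compactness of the torus, $\chi(h(\xi))\,\chi(h(\xi+\kappa))$ vanishes identically when $\chi$ is supported close to $E$. Multiplication by $e^{\pm i\kappa\cdot n}$ translates $\xi$ by $\pm\kappa$, so
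$$\chi\sin(\kappa\cdot N)\,\chi=0 .$$
Now $N_jW=a\sin(\kappa\cdot N)$, where $a$ is constant in case (b), and $a(n)=qn_j/|n|$, $a(0)=0$ in case (a). Since $|a(n)-a(n')|\le C|n-n'|/\langle n\rangle$, we have $[\chi,a]\in\mathcal K$. Thus $\chi N_jW\chi=[\chi,a]\sin(\kappa\cdot N)\chi\in\mathcal K$.

*Case (b), $d\ge2$.* Suppose $E<2d$, and take $\chi$ supported below $\min_j(2-2|\cos(k_j/2)|)$. Let $\Gamma$ be the Fourier projection onto the arc $\{\cos\xi_j>|\cos(k_j/2)|\}$. Since $h(\xi)\ge2-2\cos\xi_j$, we have $\chi=\chi\Gamma=\Gamma\chi$.

The arc has length $\operatorname{dist}(k_j,2\pi\mathbb Z)$, so it is disjoint from its translates by $\pm k_j$. Hence $\Gamma\sin(k_jN_j)\Gamma=0$. The operator $N_jW$ is $\sin(k_jN_j)$ times a bounded function of the other coordinates, which commutes with $\Gamma$. So $\chi N_jW\chi=0$. For $E>2d$, replace $h$ by $4d-h$ and $\cos\xi_j$ by $-\cos\xi_j$. ∎

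### The decomposition

**Lemma 3.** *There are a compact interval $J$ with $E$ in its interior, a constant $c>0$ and a regular operator $m\ge2c$ such that, for $\lambda\in J$,*
$$\delta H=m+K_\lambda+(H-\lambda)B_{1,\lambda}+B_{2,\lambda}(H-\lambda).\tag{5}$$
*Here $K_\lambda\in\mathcal K$ is norm continuous in $\lambda$, and $\|K_\lambda\|_\omega$, $\|B_{1,\lambda}\|$, $\|B_{2,\lambda}\|$ are bounded on $J$.*

*Proof.* For $X=\Delta,V,W$ we have $i[X,A]=-2\operatorname{Re}\sum_j[X,L_j]$ on finitely supported sequences, and
$$\begin{aligned}
[\Delta,L_j]&=S_j^2-1,\\
[V,L_j]&=(N_j-\tfrac12)\big(V-V(\cdot-e_j)\big)S_j,\\
[W,L_j]&=[N_jW,S_j]-\tfrac12(WS_j+S_jW).
\end{aligned}$$
So $H\in C^1(A)$ and $\delta H\in\mathcal A$. By (1), $\delta V\in\mathcal K$. The multiplier $\delta\Delta$ has symbol $4\sum_j\sin^2\xi_j$, which vanishes only at points where $h\in4\mathbb Z$.

Choose $\chi$ as in Lemma 2, with $0\le\chi\le1$, $\chi=1$ near $E$ and $\chi=0$ on $4\mathbb Z$. Since $\chi$ commutes with $S_j$, Lemma 2 gives $\chi(\delta U)\chi\in\mathcal K$. The multiplier
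$$m=\chi^2\,\delta\Delta+1-\chi^2$$
has a smooth, strictly positive symbol, so $m\ge2c$ for some $c>0$. It commutes with each $S_j$, and $[m,N_j]$ is bounded. Hence $m\in C^1(A)$.

With $Y=\delta H-1\in\mathcal A$, we have
$$\delta H=m+\chi(\delta U)\chi+(1-\chi)Y+\chi Y(1-\chi).$$
Take $J$ in the interior of $\{\chi=1\}$. For $\lambda\in J$ let $\beta_\lambda$ be the multiplier with symbol $(1-\chi(h))/(h-\lambda)$. Then
$$1-\chi=(H-\lambda-U)\beta_\lambda=\beta_\lambda(H-\lambda-U).$$
Substituting gives (5), with
$$B_{1,\lambda}=\beta_\lambda Y,\qquad B_{2,\lambda}=\chi Y\beta_\lambda,\qquad K_\lambda=\chi(\delta U)\chi-UB_{1,\lambda}-B_{2,\lambda}U\in\mathcal K .$$
The symbol of $\beta_\lambda$ is smooth in $(\lambda,\xi)$ on the compact set $J\times\mathbb T^d$. This gives the continuity and the uniform bounds. ∎

## 4. Proof of the Theorem

**Part 1.** If $H\psi=\lambda\psi$, then
$$0=\langle\psi,[H,e^{itA}]\psi\rangle=\langle\psi,e^{itA}(H(t)-H)\psi\rangle .$$
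Dividing by $t$ and letting $t\to0$ gives the virial identity $\langle\psi,(\delta H)\psi\rangle=0$. If $\lambda\in J$ and $\|\psi\|=1$, then (5) forces $\|K_\lambda\psi\|\ge2c$.

Suppose there were infinitely many orthonormal eigenvectors $\psi_l$ with eigenvalues $\lambda_l\in J$. Along a subsequence, $\lambda_l\to\lambda$. Norm continuity and the compactness of $K_\lambda$ give $K_{\lambda_l}\psi_l\to0$, a contradiction.

**Part 2.** Let $\Pi$ be the projection onto $\ker(H-E)$. It has finite rank and its range lies in $D(A)$, so $\Pi\in C^1(A)$. Put $\hat H=H+\Pi$. Then $E$ is not an eigenvalue of $\hat H$.

For $\lambda$ near $E$, write $X\equiv X'$ if $X-X'=(\hat H-\lambda)B_1+B_2(\hat H-\lambda)$ with $B_1,B_2$ bounded uniformly in $\lambda$. Since
$$(\hat H-\lambda)\Pi=\Pi(\hat H-\lambda)=(1+E-\lambda)\Pi,$$
uniformly bounded left and right multiples of $\Pi$ are $\equiv0$. The same then holds for multiples of $H-\lambda=(\hat H-\lambda)-\Pi$. In particular $\delta\Pi=\Pi(\delta\Pi)+(\delta\Pi)\Pi\equiv0$, and (5) gives
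$$\delta\hat H\equiv m+K_\lambda .$$

Let $\theta_\lambda=(1+i\tau(\hat H-\lambda))^{-1}$. As $\tau\to\infty$, $\theta_E\to0$ strongly, because $\ker(\hat H-E)=0$. Since $K_E$ is compact, we can fix $\tau$ with $\|\theta_EK_E\|<c$. By continuity, $\|\theta_\lambda K_\lambda\|<c$ for all $\lambda$ in a small open interval $I\subset J$ around $E$. Since $1-\theta_\lambda=i\tau(\hat H-\lambda)\theta_\lambda$, we obtain
$$\delta\hat H\equiv M_\lambda:=m+\theta_\lambda K_\lambda,\qquad\operatorname{Re}M_\lambda\ge c\qquad(\lambda\in I).$$
The norms $\|M_\lambda\|_\omega$ are bounded on $I$, because $\|\theta_\lambda\|\le1$ and $\|\delta\theta_\lambda\|\le\tau\|\delta\hat H\|$. Lemma 1 therefore gives
$$|\langle f,(\hat H-z)^{-1}g\rangle|\le C\|f\|_*\|g\|_*\qquad(\operatorname{Re}z\in I,\ \operatorname{Im}z\ne0).$$

Finally,
$$(H-z)^{-1}P^\perp=(\hat H-z)^{-1}-(\hat H-z)^{-1}P .$$
By Part 1, the eigenvalues of $\hat H$ stay a positive distance from $E$. After shrinking $I$, the last term is thus uniformly bounded in operator norm. This proves Part 2.

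**Part 3.** As in [M1], this follows from (2) by two standard facts [RS, Theorems XIII.20 and XIII.30]. If $Z$ is bounded and $Z(H-z)^{-1}Z^*$ is uniformly bounded for $\operatorname{Re}z\in I$, $\operatorname{Im}z\neq0$, then:

- vectors in the range of $Z^*$ have absolutely continuous spectral measures on $I$;
- $\int\|Ze^{-itH}\mathbf 1_I(H)u\|^2dt\le C\|u\|^2$.

Take $Z=\langle A\rangle^{-s}P^\perp$. The range of $Z^*$ is dense in that of $P^\perp$, so there is no singular continuous spectrum in $I$. For local decay we may assume $s\le1$. Then $\langle N\rangle^{-s}\langle A\rangle^s$ is bounded, by interpolation from $\|\langle A\rangle u\|\le C\|\langle N\rangle u\|$. ∎

## 5. Two complements

### The hypothesis on the eigenvectors is automatic

This is known from [M2]. Identity (5) allows a short proof by the method of Froese and Herbst [FH].

**Proposition.** *If $E\in\mathcal E$, $\psi\in\ell^2$ and $H\psi=E\psi$, then $\langle N\rangle\psi\in\ell^2$. In particular $\psi\in D(A)$.*

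*Proof.* For $0<\varepsilon\le1$ let $w(x)=\langle x\rangle/(1+\varepsilon\langle x\rangle)$. Constants below do not depend on $\varepsilon$. We have $\nabla w=\gamma x$ with $\gamma=\langle x\rangle^{-1}(1+\varepsilon\langle x\rangle)^{-2}$. Moreover $|\nabla w|\le w/\langle x\rangle$ and $|\nabla^2w|\le C/\langle x\rangle$.

Let $A$ act on arbitrary sequences as a difference operator. Taylor's formula gives
$$[\Delta,w]=-i\gamma A+\langle N\rangle^{-1}R,\qquad\|R\|\le C,\qquad\|[A,w]\psi\|\le C\|w\psi\| .$$
Put $\varphi=w\psi$, $b=\gamma A\psi$ and $g=(H-E)\varphi=-ib+\langle N\rangle^{-1}R\psi$. Then $\|b\|,\|g\|\le C$. For each fixed $\varepsilon$ we have $b,g\in D(\langle N\rangle)\subset D(A)$.

Differentiating $\langle\varphi,[H,e^{itA}]\varphi\rangle=\langle e^{-itA}g,\varphi\rangle-\langle\varphi,e^{itA}g\rangle$ at $t=0$ gives
$$\langle\varphi,(\delta H)\varphi\rangle=2\operatorname{Im}\langle\varphi,Ag\rangle\le-2\operatorname{Re}\langle\varphi,Ab\rangle+C\|\varphi\| .$$
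Since $\langle N\rangle b\in\ell^2$, we may sum by parts:
$$\langle\varphi,Ab\rangle=\sum_nw\gamma\,|A\psi|^2+\langle[A,w]\psi,b\rangle .$$
The sum is nonnegative, so $\langle\varphi,(\delta H)\varphi\rangle\le C\|\varphi\|$.

On the other hand, (5) with $\lambda=E$ gives
$$\langle\varphi,(\delta H)\varphi\rangle\ge\|\varphi\|\,\big(2c\|\varphi\|-C\|\Omega\varphi\|-C\|g\|\big).$$
Hence $2c\|w\psi\|\le C\|\Omega w\psi\|+C$. Outside a finite set, $C\omega(\langle n\rangle)\le c$, and on that set $w\le\langle n\rangle$ is bounded. So $\|w\psi\|$ is bounded independently of $\varepsilon$. Let $\varepsilon\to0$. ∎

### The endpoints must be excluded

The potential $V(n)=-\langle n\rangle^{-1/2}$ satisfies Mandich's hypotheses. Take $0\ne\eta\in C_c^\infty(\{1<|x|<2\})$ and $u_R(n)=\eta(n/R)$. For large $R$,
$$\langle u_R,Hu_R\rangle\le\big(CR^{-2}+CR^{-1}-\langle 2R\rangle^{-1/2}\big)\|u_R\|^2<0 .$$
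For $R=4^l$ the supports are disjoint and non-adjacent, so $H$ is negative on an infinite-dimensional subspace. Its essential spectrum is $[0,4d]$. Hence infinitely many negative eigenvalues accumulate at $0$, and Part 1 fails at $E=0$. For $E=4d$, use $-V$ and the vectors $(-1)^{n_1+\dots+n_d}u_R$.
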